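# Orbital exponential sums for pairs of conics, from a single conic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k=\mathbb F_q$ with $q$ odd, and let $K=\mathbb F_{q^2}$. Let $S$ be the space of quadratic forms in $u,v,w$ over $k$, viewed as symmetric matrices with the pairing $\langle A,A'\rangle=\operatorname{tr}(AA')$. Give $V=S\oplus S$ the sum of the two pairings. The group $G=\mathrm{GL}_2(k)\times\mathrm{GL}_3(k)$ acts on $V$ with twenty orbits. Let $e_j$ be the indicator function of the orbit $j$. On either space, put
$$\mathcal Ff(y)=\sum_x f(x)\psi(\langle x,y\rangle),\qquad \psi(t)=\exp\big(2\pi i\operatorname{Tr}_{k/\mathbb F_p}(t)/p\big).$$

**Known results.** Taniguchi and Thorne [TT, §7] determined the $20\times20$ matrix of values of the functions $\mathcal Fe_j$. In their normalization this matrix is $q^{12}M$. They deduced the transform of the singular set [TT, Theorem 2], and they also treated four smaller spaces.

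Their proof counts the points of every orbit in twenty subspaces, by an induction through further subspaces. It uses the orbit sizes, eleven of which are quoted from Bhargava. It ends by solving a $20\times20$ linear system in PARI/GP. I know of no other proof. Ishimoto [I] applied the same method to other prehomogeneous spaces. The papers [ITTX] and [Is] treat singular binary quartics and quintics by writing the indicator of the singular set as a signed sum of counting functions.

**What is new.** I give a short proof for the whole matrix, for every odd $q$, by reducing it to the case of one quadratic form. A pair $(A,B)$ is determined by two rational members of the pencil $sA+tB$, or by one non-rational member over $K$. This identifies $V$ with $S\oplus S$ or with $S\otimes K$, compatibly with $\mathcal F$. So functions that count members of the pencil, or pairs of members, transform by the $5\times5$ matrix of a single form, taken at $q$ or at $q^2$.

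Together with a few counts of points and lines, these functions are triangular with respect to the orbits. Each column of the matrix then has a one-line formula. The proof uses no orbit sizes, no enumeration of the points of a subspace by orbit, and no computer algebra. The singular set gets a single closed formula, proved without the matrix.

**Credit.** The classification of the orbits is due to Dickson [D]; see also [LP]. The $5\times 5$ matrix is in [TT, §5], and [S] treats a single form in any dimension. Summing the indicator of a subspace over its translates, as in Lemmas 3 and 5, is the principle of [TT]. All of these ingredients are proved below. I assume only the elementary theory of one quadratic form over a finite field.

## 2. Statement

A quadratic form over $k$ or $K$ has *type* $0$, $1$ or $3$ if that is its rank. A form of rank 2 has type $+$ if it factors over the field in question, and type $-$ otherwise.

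For $x=(A,B)$ and $\lambda=(s,t)$, put $x_\lambda=sA+tB$ and $r_x(\lambda)=\det x_\lambda$. Call $x$ *singular* if the binary cubic $r_x$ has discriminant zero, and *degenerate* if $r_x=0$. Define the following $G$-invariant functions of $x$:

- $n_t$ is the number of $\lambda\in\mathbb P^1(k)$ for which $x_\lambda$ has type $t$.
- $n_{st}$ is the number of ordered pairs $\lambda\ne\mu$ in $\mathbb P^1(k)$ giving types $s,t$. Thus $n_{st}=n_sn_t$ for $s\neq t$, and $n_{tt}=n_t(n_t-1)$.
- $m_t$ is the number of conjugate pairs $\{\lambda,\bar\lambda\}\subset\mathbb P^1(K)\setminus\mathbb P^1(k)$ for which $x_\lambda$ has type $t$ over $K$.
- $\kappa$ is the number of points of $\mathbb P^2(k)$ in $\ker A\cap\ker B$.
- $\ell$ is the number of rational lines whose equation divides both $A$ and $B$.

A *flag* is a rational point $P$ on a rational line $L$. It defines two subspaces $S_2\subset S_4$ of $S$. The space $S_2$ consists of the multiples of $L$ that are singular at $P$. The space $S_4$ consists of the forms whose restriction to $L$ vanishes at least doubly at $P$. For the standard flag $P=(1:0:0)$, $L=\{w=0\}$,
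$$S_2=\operatorname{span}(w^2,vw),\qquad S_4=\operatorname{span}(w^2,vw,v^2,uw).$$

- $\nu$ is the number of flags with $A,B\in S_2$.
- $\tau$ is the number of flags with $A,B\in S_4$.
- $h$ is the number of pairs (flag, $\lambda\in\mathbb P^1(k)$) with $A,B\in S_4$ and $x_\lambda\in S_2$.

Fix a non-square $d\in k$, and put
$$a=\tfrac{q-1}2,\qquad b=\tfrac{q+1}2,\qquad N=\tfrac{q(q-1)}2,\qquad \phi=q^2+q+1.$$
The two tables below, proved in §4, list the orbits and their invariants. They omit zero values of $n_t$ and $m_t$. They also omit $n_3$ and $m_3$, which follow from $\sum n_t=q+1$ and $\sum m_t=N$. The labels are those of [TT], except that $D1,D+,D-,D3$ stand for $D1^2,D11,D2,D\mathrm{ns}$.

**Table 1. Degenerate orbits.** Here $h=\tau+q\nu$.

| Orbit | Representative | $n$ | $m$ | $\kappa$ | $\ell$ | $\nu$ | $\tau$ |
|---|---|---|---|---|---|---|---|
| $0$ | $(0,0)$ | $n_0=q+1$ | $m_0=N$ | $\phi$ | $\phi$ | $(q+1)\phi$ | $(q+1)\phi$ |
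| $D1$ | $(0,w^2)$ | $n_0=1,\ n_1=q$ | $m_1=N$ | $q+1$ | 1 | $q+1$ | $(q+1)^2$ |
| $D+$ | $(0,vw)$ | $n_0=1,\ n_+=q$ | $m_+=N$ | 1 | 2 | 2 | $3q+1$ |
| $D-$ | $(0,v^2-dw^2)$ | $n_0=1,\ n_-=q$ | $m_+=N$ | 1 | 0 | 0 | $q+1$ |
| $Cs$ | $(w^2,vw)$ | $n_1=1,\ n_+=q$ | $m_+=N$ | 1 | 1 | 1 | $2q+1$ |
| $Cns$ | $(vw,uw)$ | $n_+=q+1$ | $m_+=N$ | 0 | 1 | 0 | $q+1$ |
| $B11$ | $(w^2,v^2)$ | $n_1=2,\ n_\pm=a$ | $m_+=a^2,\ m_-=ab$ | 1 | 0 | 0 | $q+1$ |
| $B2$ | $(vw,v^2+dw^2)$ | $n_\pm=b$ | $m_1=1,\ m_+=(a-1)b,\ m_-=ab$ | 1 | 0 | 0 | $q+1$ |

**Table 2. The other orbits.** Here $\kappa=\ell=\nu=0$. The orbit $D3$ contains $(0,uw-v^2)$. The remaining labels give the degrees and multiplicities of the points of $A=B=0$. The last five orbits are the nonsingular ones. The last column is explained in §4.

| Orbit | $n$ | $m$ | $\tau$ | $h$ | Splittings |
|---|---|---|---|---|---|
| $D3$ | $n_0=1$ | | $q+1$ | $q+1$ | |
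| $1^4$ | $n_1=1$ | | 1 | 1 | $PP/PP$ |
| $1^31$ | $n_+=1$ | | 1 | 1 | $PP/PQ$ |
| $1^21^2$ | $n_1=n_+=1$ | | 2 | 0 | $PQ/PQ,\ PP/QQ$ |
| $2^2$ | $n_1=n_-=1$ | | 0 | 0 | $z_1z_2/z_1z_2,\ z_1z_1/z_2z_2$ |
| $1^211$ | $n_+=2$ | | 1 | 0 | $PP/QR,\ PQ/PR$ |
| $1^22$ | $n_+=n_-=1$ | | 1 | 0 | $PP/z_1z_2,\ Pz_1/Pz_2$ |
| $1111$ | $n_+=3$ | | 0 | 0 | $PQ/RU,\ PR/QU,\ PU/QR$ |
| $112$ | $n_+=1$ | $m_+=1$ | 0 | 0 | $PQ/z_1z_2$; $Pz_1/Qz_2$ and its conjugate |
| $22$ | $n_+=1,\ n_-=2$ | | 0 | 0 | $z_1z_2/z_1'z_2',\ z_1z_1'/z_2z_2',\ z_1z_2'/z_2z_1'$ |
| $13$ | | | 0 | 0 | $Pz_1/z_2z_3$ and its two conjugates |
| $4$ | $n_-=1$ | $m_-=1$ | 0 | 0 | $z_1z_3/z_2z_4$; $z_1z_2/z_3z_4$ and its conjugate |

**Theorem 1.** *The indicator function $\Psi$ of the singular pairs satisfies*
$$\mathcal F\Psi=q^{10}e_0+q^6\Psi+q^5(q-1)(q^2\nu-\tau)-q^4 .$$

Inserting $\nu$ and $\tau$ gives the following values. After division by $q^{12}$, they are the nine cases of [TT, Theorem 2].

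| Orbits | $\mathcal F\Psi$ |
|---|---|
| $0$ | $q^{11}+2q^{10}-q^9-2q^8-q^7+2q^6+q^5-q^4$ |
| $D1$ | $q^9-q^8-2q^7+2q^6+q^5-q^4$ |
| $D+$ | $2q^8-5q^7+3q^6+q^5-q^4$ |
| $Cs$ | $q^8-3q^7+2q^6+q^5-q^4$ |
| $D-,\ D3,\ Cns,\ B11,\ B2$ | $-q^7+q^6+q^5-q^4$ |
| $1^21^2$ | $-q^6+2q^5-q^4$ |
| $2^2$ | $q^6-q^4$ |
| $1^4,\ 1^31,\ 1^211,\ 1^22$ | $q^5-q^4$ |
| nonsingular | $-q^4$ |

To state the full result, define a matrix with rows and columns indexed by the types $0,1,+,-,3$:
$$T(q)=\begin{pmatrix}
1&q^3-1&\frac12q(q+1)(q^3-1)&\frac12q(q-1)(q^3-1)&q^2(q-1)(q^3-1)\\
1&-1&\frac12q(q+1)(q^2-1)&-\frac12q(q-1)(q^2+1)&-q^2(q-1)\\
1&q^2-1&\frac12q(q^2-2q-1)&\frac12q(q-1)^2&-q^2(q-1)\\
1&-q^2-1&\frac12q(q^2-1)&\frac12q(q^2+1)&-q^2(q-1)\\
1&-1&-\frac12q(q+1)&-\frac12q(q-1)&q^2
\end{pmatrix}.$$
Put
$$\tilde n_{st}=\sum_{i,j}T_{is}(q)T_{jt}(q)\,n_{ij},\qquad \tilde n_t=q^5\sum_jT_{jt}(q)\,n_{0j},\qquad \tilde m_t=\sum_iT_{it}(q^2)\,m_i .$$

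**Theorem 2.** *The twenty transforms $E_j=\mathcal Fe_j$ are given on all of $V$ by the formulas below. Each line uses only Theorem 1 and the lines above it. The left column names the function from which the line is derived.*

$$\begin{array}{c|rl}
e_0&E_0=&1\\[2pt]
n_{0t}&E_{Dt}=&\sum_iT_{it}(q)\,n_i\qquad(t=1,+,-,3)\\[2pt]
\frac12n_{11}&E_{B11}=&\frac12\tilde n_{11}-NE_{D1}\\[2pt]
m_1&E_{B2}=&\tilde m_1-NE_{D1}\\[2pt]
\nu&E_{Cs}=&q^4\tau-2E_{D+}-(q+1)(E_{D1}+\phi)\\[2pt]
\ell&E_{Cns}=&q^6\kappa-E_{Cs}-2E_{D+}-E_{D1}-\phi\\[2pt]
n_{1+}&E_{1^21^2}=&\tilde n_{1+}-2aE_{B11}-qE_{Cs}\\[2pt]
n_{1-}&E_{2^2}=&\tilde n_{1-}-2aE_{B11}\\[2pt]
n_1&E_{1^4}=&\tilde n_1-E_{1^21^2}-E_{2^2}-2E_{B11}-E_{Cs}-qE_{D1}\\[2pt]
h'&E_{1^31}=&q^6h-q^6(q+1)(\kappa+\ell)-q^4(q-1)\tau-E_{1^4}-(q+1)E_{D3}\\[2pt]
m_+&E_{112}=&\tilde m_+-a^2E_{B11}-(a-1)bE_{B2}-N(E_{Cs}+E_{Cns}+E_{D+}+E_{D-})\\[2pt]
m_-&E_4=&\tilde m_--ab(E_{B11}+E_{B2})\\[2pt]
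\frac12n_{--}&E_{22}=&\frac12\tilde n_{--}-\binom a2E_{B11}-\binom b2E_{B2}-NE_{D-}\\[2pt]
n_{+-}&E_{1^22}=&\tilde n_{+-}-2E_{22}-a^2E_{B11}-b^2E_{B2}\\[2pt]
\Psi&E_{1^211}=&\mathcal F\Psi-(\text{sum of }E_j\text{ over the other 14 singular orbits})\\[2pt]
\frac12n_{++}&3E_{1111}=&\frac12\tilde n_{++}-E_{1^211}-\binom a2E_{B11}-\binom b2E_{B2}-N(E_{Cs}+E_{D+})-qbE_{Cns}\\[2pt]
1&E_{13}=&q^{12}e_0-\mathcal F\Psi-E_{1111}-E_{112}-E_{22}-E_4
\end{array}$$

*Here $h'=h-(q+1)(\kappa+\ell)-(q-1)\nu$.*

This is the matrix $q^{12}M$ of [TT] in unexpanded form. Substituting a row of Table 1 or 2 gives the corresponding row of the matrix, as illustrated in §5.

## 3. The Fourier identities

We use two standard facts. For a subspace $W$, we have $\mathcal F1_W=|W|\,1_{W^\perp}$. For an even function $f$ on $S$, we have $\mathcal F\mathcal Ff=q^6f$.

Identify a linear form with its coefficient vector, and hence lines with points. For linear forms $L,L'$ and $Y\in S$,
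$$\langle LL',Y\rangle=L^{\mathsf T}YL'.\tag{1}$$
So the annihilator of $kL^2$ is $\{Y:Y(L)=0\}$, and the annihilator of the multiples of $L$ is $\{Y:YL=0\}$.

### One form

Let $\chi_t$ be the indicator function of type $t$ on $S$. Define four more functions by their values on the five types:

| | $0$ | $1$ | $+$ | $-$ | $3$ |
|---|---|---|---|---|---|
| $\delta$ | 1 | 0 | 0 | 0 | 0 |
| $\rho$ | 1 | 1 | 0 | 0 | 0 |
| $\sigma$ | 1 | 1 | 1 | 1 | 0 |
| $\varepsilon$ | $q$ | 0 | 1 | $-1$ | 0 |

**Lemma 3.** *We have*
$$\mathcal F\delta=1,\quad \mathcal F1=q^6\delta,\quad \mathcal F\rho=q^2\varepsilon,\quad \mathcal F\varepsilon=q^4\rho,\quad \mathcal F\sigma=q^5\delta+q^3\sigma-q^2 .$$
*Consequently $\mathcal F\chi_t=\sum_iT_{it}(q)\chi_i$.*

*Proof.* The first two formulas are clear.

A form has $q+1+q\varepsilon$ zeros in $\mathbb P^2(k)$. Summing over rational lines, we have $\sum_L1_{kL^2}=\rho+(q^2+q)\delta$. Transforming this identity gives
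$$q(q+1+q\varepsilon)=\mathcal F\rho+q^2+q.$$
This is the third formula, and the fourth follows by inversion.

A form is divisible by $\sigma+\varepsilon+q^2\delta$ rational lines, and it has $\sigma+q\rho+q^2\delta$ points of $\mathbb P^2(k)$ in its kernel. By (1), the transform of the first count is $q^3$ times the second. This gives the fifth formula.

Finally, the columns of $T(q)$ are obtained from
$$\chi_0=\delta,\qquad \chi_1=\rho-\delta,\qquad \chi_\pm=\tfrac12\big(\sigma-\rho\pm(\varepsilon-q\delta)\big),\qquad \chi_3=1-\sigma.\qquad\square$$

Over $K$, the lemma holds with $q^2$ in place of $q$. Write $\mathcal F_K$ for the transform on $S\otimes K$.

### The reduction to one form

Let $f,g$ be functions on $S$ invariant under $k^\times$, and let $f'$ be a function on $S\otimes K$ invariant under $K^\times$. Define functions on $V$ by
$$\{f,g\}(x)=\sum_{\substack{\lambda,\mu\in\mathbb P^1(k)\\ \lambda\ne\mu}}f(x_\lambda)g(x_\mu),\qquad \{f'\}(x)=\sum_{\lambda\in\mathbb P^1(K)\setminus\mathbb P^1(k)}f'(x_\lambda).$$

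**Lemma 4.** *We have $\mathcal F\{f,g\}=\{\mathcal Ff,\mathcal Fg\}$ and $\mathcal F\{f'\}=\{\mathcal F_Kf'\}$. In particular,*
$$\mathcal Fn_{st}=\tilde n_{st},\qquad \mathcal Fn_t=\tilde n_t,\qquad \mathcal Fm_t=\tilde m_t .$$

*Proof.* Let $\lambda,\mu$ be a basis of $K^2$, with dual basis $\lambda^*,\mu^*$ for the dot product. Then
$$\langle x,y\rangle=\langle x_\lambda,y_{\lambda^*}\rangle+\langle x_\mu,y_{\mu^*}\rangle.\tag{2}$$
As points of $\mathbb P^1$, we have $\lambda^*=\mu^\perp$ and $\mu^*=\lambda^\perp$.

Suppose $\lambda,\mu$ are rational. Then $x\mapsto(x_\lambda,x_\mu)$ is a bijection $V\to S\oplus S$. By (2), the transform of $f(x_\lambda)g(x_\mu)$ is $\mathcal Ff(y_{\mu^\perp})\,\mathcal Fg(y_{\lambda^\perp})$. Summing over $\lambda\neq\mu$ proves the first formula.

Suppose $\lambda$ represents a non-rational point, and take $\mu=\bar\lambda$. The coordinates of $\lambda$ form a $k$-basis of $K$, so $x\mapsto x_\lambda$ is a bijection $V\to S\otimes K$. Now (2) reads $\langle x,y\rangle=\operatorname{Tr}_{K/k}\langle x_\lambda,y_{\lambda^*}\rangle$. So the transform of $f'(x_\lambda)$ is $\mathcal F_Kf'(y_{\bar\lambda^\perp})$. Summing over $\lambda$ proves the second formula.

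For the last assertion, apply Lemma 3 to $n_{st}=\{\chi_s,\chi_t\}$, $qn_t=\{1,\chi_t\}$ and $2m_t=\{\chi_t\}$. $\square$

### Points and lines

**Lemma 5.** *We have $\mathcal F\ell=q^6\kappa$, $\ \mathcal F\kappa=q^6\ell$, $\ \mathcal F\nu=q^4\tau$ and $\mathcal Fh=q^6h$.*

*Proof.* Each of these functions is a sum of indicators of subspaces, so it suffices to match annihilators. The first two formulas follow at once from (1).

Next, $S_2(P,L)=\{LL':L'(P)=0\}$. By (1), its annihilator consists of the forms whose restriction to the line $P$ is singular at the point $L$. Thus $S_2(P,L)^\perp=S_4(L,P)$, which gives the third formula.

The summand of $h$ indexed by $(P,L,\lambda)$ is the indicator of the six-dimensional space $\{x:x_\lambda\in S_2,\ x_\mu\in S_4\}$, for any rational $\mu\ne\lambda$. By (2), its annihilator is the space indexed by $(L,P,\lambda^\perp)$. $\square$

## 4. Proof of the tables

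The orbit of $x$ is determined by the space $\operatorname{span}(A,B)$ up to change of variables. Forms of the same type are equivalent up to a scalar. So spans of dimension at most one give the orbits $0$ and $Dt$. In the next two steps, $A$ and $B$ are linearly independent.

### Degenerate pencils

If $A$ and $B$ both have rank 1, then $A+B$ has rank 2. So we may take $A=A(v,w)$ of rank 2, and write
$$B=cu^2+uL(v,w)+B_0(v,w).$$
The vanishing of the coefficient of $s^2t$ in $r_x$ forces $c=0$.

If $L\ne0$, take $L=w$. Then $r_x$ is $-t^2/4$ times the coefficient of $v^2$ in $sA+tB_0$. Hence $w$ divides both forms, and a change of variables gives $Cns$.

If $L=0$, the pencil is a plane in the three-dimensional space of binary quadratic forms. It is the annihilator of a binary form of type $1$, $+$ or $-$. These cases give $Cs$, $B11$ and $B2$.

The values of $n,m,\kappa,\ell,\nu$ in Table 1 can now be read from the representatives, apart from $n$ and $m$ for $B11$ and $B2$. In those two cases, the type of $x_\lambda$ is decided by its discriminant, which is $-4st$ or $s^2-4dt^2$ respectively. A nondegenerate binary form represents all nonzero values equally often. So the types $+$ and $-$ are equally frequent, both on $\mathbb P^1(k)$ and on $\mathbb P^1(K)$.

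This gives $n$. On $\mathbb P^1(K)$ there are two members of type $1$, and $2ab$ members of each of the types $\pm$. Rational members of rank 2 have type $+$ over $K$. Removing the rational members and halving gives $m$.

### Other pencils

Since $r_x\neq0$ and $q+1>3$, some rational member has rank 3. Take it to be $A=uw-v^2$, and restrict forms to this conic by substituting $(u,v,w)=(X^2,XY,Y^2)$. This identifies linear forms with binary quadratics, and $S/kA$ with binary quartics. So pencils containing $A$ correspond to rational effective divisors $\Delta$ of degree 4 on the conic. There are eleven factorization types of $\Delta$, and these are the last eleven labels of Table 2.

Each type is a single orbit. If $\Delta$ consists of four distinct points, then no three are collinear, and the pencil consists of all conics through them. A Frobenius-compatible bijection between two such quadruples is induced by a unique projective transformation, which is rational by uniqueness. If $\Delta$ has a multiple point, enlarge its support to three points by adding rational points if necessary. The same argument then applies to triples on the conic and its automorphism group $\mathrm{PGL}_2\subset\mathrm{PGL}_3$.

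Over $\bar k$, a singular conic is a pair of lines. It belongs to the pencil exactly when the two lines together cut out $\Delta$. Hence:

> The roots of $r_x$ correspond to the unordered splittings $\Delta=\Delta_1+\Delta_2$ into two effective divisors of degree two.

The member is defined over $k$ (or $K$) when the Frobenius of that field preserves the splitting. It has type $1$ if $\Delta_1=\Delta_2$. Otherwise it has type $+$ if that Frobenius fixes each half, and type $-$ if it swaps them.

The last column of Table 2 lists all the splittings. There $P,Q,R,U$ are rational points, and $(z_i)$, $(z_i')$ are Frobenius cycles. This gives $n$ and $m$. It also shows that $r_x$ has three distinct roots exactly for the last five orbits, and a triple root exactly for $1^4$ and $1^31$. For $D3$, the cubic $r_x$ also has a triple root.

The twenty orbits are distinct, because their values of $(n,m)$ are distinct.

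### Flags

Suppose $A,B\in S_4$ for the standard flag. Let $\alpha(\lambda)$ and $\beta(\lambda)$ be the coefficients of $uw$ and $v^2$ in $x_\lambda$. These are linear forms in $\lambda$, and
$$r_x=-\tfrac14\alpha^2\beta,\qquad x_\lambda\in S_2\iff\alpha(\lambda)=\beta(\lambda)=0.\tag{3}$$

If $x$ is degenerate, then $\alpha=0$ or $\beta=0$. That is, $P$ lies in the common kernel or $L$ divides both forms. Conversely, either condition implies $A,B\in S_4$. Such a flag contributes $1$ to $h$, or $q+1$ if $\alpha=\beta=0$. Therefore, for degenerate $x$,
$$\tau=(q+1)(\kappa+\ell)-\nu,\qquad h=\tau+q\nu.\tag{4}$$

If $x$ is not degenerate, we may take $A=uw-v^2$, and so $\kappa=\ell=\nu=0$. A flag with $A\in S_4$ is a rational point of the conic together with its tangent. Move it to the standard flag by an automorphism of the conic. Then $B\in S_4$ exactly when $Y^2$ divides $B(X^2,XY,Y^2)$. So $\tau$ is the number of rational multiple points of $\Delta$, or $q+1$ for $D3$. By (3), $h=\tau$ if $r_x$ has a triple root, and $h=0$ otherwise. This completes both tables. $\square$

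## 5. Proofs of the theorems

*Proof of Theorem 1.* Let $n$ be the number of distinct roots of $r_x$ in $\mathbb P^1(k)$. Let $m$ be the number of conjugate pairs of roots in $\mathbb P^1(K)\setminus\mathbb P^1(k)$. Put
$$\theta=n-\binom n2-m=q^{-1}\{\sigma,1\}-\tfrac12\{\sigma,\sigma\}-\tfrac12\{\sigma\}.$$

- A separable cubic has $(n,m)=(0,0)$, $(1,1)$ or $(3,0)$, so $\theta=0$.
- A nonzero cubic with a repeated root has $(n,m)=(1,0)$ or $(2,0)$, so $\theta=1$.
- The zero cubic has $\theta=1+q-q^2$.

Thus $\Psi=\theta+(q^2-q)Z$, where $Z$ is the indicator of the degenerate pairs. By the tables, $Z=\kappa+\ell-\nu+q^3e_0$. Lemma 5 then gives
$$(\mathcal F-q^6)Z=q^6\nu-q^4\tau+q^3-q^9e_0.\tag{5}$$

Write $\mathcal F\sigma=q^5\delta+g$ with $g=q^3\sigma-q^2$, and apply Lemmas 3 and 4 to $\theta$. The terms in $\{g,\delta\}$ cancel, leaving
$$\mathcal F\theta=\tfrac12q^{10}\{\delta,\delta\}-\tfrac12\{g,g\}-\tfrac12\{q^{10}\delta+q^6\sigma-q^4\}.$$
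Here $\{g,g\}=q^6\{\sigma,\sigma\}-2q^5\{\sigma,1\}+q^4\{1,1\}$. Also $\{1,1\}-\{1\}=2q$ and $\{\delta,\delta\}-\{\delta\}=2qe_0$. Hence
$$(\mathcal F-q^6)\theta=q^{11}e_0-q^5.$$
Adding $q^2-q$ times (5) proves the theorem. $\square$

*Proof of Theorem 2.* For each function $f$ in the left column, read its expansion $f=\sum_jf(j)e_j$ from the tables. Apply $\mathcal F$, and evaluate $\mathcal Ff$ by Lemma 4, Lemma 5 or Theorem 1. The result is the stated line. For example, the expansions
$$\tfrac12n_{11}=e_{B11}+Ne_{D1},\qquad n_{1-}=e_{2^2}+2a\,e_{B11},\qquad m_-=e_4+ab(e_{B11}+e_{B2})$$
give the lines for $B11$, $2^2$ and $4$.

Only two lines need a further remark. For $Dt$, we have $n_{0t}=qe_{Dt}$. Since $T_{i0}=1$ and $\sum_in_{ij}=qn_j$, we have $\tilde n_{0t}=q\sum_jT_{jt}n_j$. For $1^31$, equation (4) says that $h'$ vanishes on Table 1. So Table 2 gives $h'=e_{1^31}+e_{1^4}+(q+1)e_{D3}$. $\square$

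**Example.** On the orbit $13$, every member over $K$ has rank 3. So
$$\tilde n_{st}=q(q+1)T_{3s}(q)T_{3t}(q),\qquad \tilde m_t=N\,T_{3t}(q^2),\qquad \tilde n_1=\kappa=\ell=\tau=h=0.$$
Theorem 2 gives $E_{D1}=-(q+1)$, then $E_{B11}=q^2b$ and $E_{B2}=q^2a$, and then, for instance,
$$E_4=-\tfrac12Nq^2(q^2-1)-abq^3=-\tfrac14q^4(q^2-1).$$
With $H=q^4(q^2-1)$, the whole row is as follows, in the order used in [TT]:
$$\begin{gathered}1,\ -(q+1),\ -\tfrac{q(q+1)^2}2,\ -\tfrac{q(q^2-1)}2,\ q^2(q+1),\ q(q+1),\ q^3,\ \tfrac{q^2(q+1)}2,\ \tfrac{q^2(q-1)}2,\\ -q^2(q+1),\ -q^3(q+1),\ 0,\ 0,\ 0,\ 0,\ \tfrac H{24},\ -\tfrac H4,\ \tfrac H8,\ q^4+\tfrac H3,\ -\tfrac H4 .\end{gathered}$$
This agrees with row 19 of the matrix printed there.

## 6. The four smaller spaces of [TT]

**Ternary quadratic forms.** This case is Lemma 3.

**Binary quadratic forms.** The orbits are the types $0,1,+,-$, and $\sigma=1$. A form has $1+\varepsilon$ zeros in $\mathbb P^1(k)$, and $\sum_L1_{kL^2}=\rho+q\delta$. The first part of the proof of Lemma 3 therefore gives
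$$\mathcal F\delta=1,\qquad \mathcal F1=q^3\delta,\qquad \mathcal F\rho=q\varepsilon,\qquad \mathcal F\varepsilon=q^2\rho .$$
The same expressions for the $\chi_t$ give the $4\times4$ matrix.

**Pairs of binary quadratic forms.** By §4, the orbits are $0,D1,D+,D-,B11,B2,Cs$, with $n$ and $m$ as in Table 1. The two bracket identities of Lemma 4 hold with the same proof. So the first four lines of Theorem 2 hold with the $4\times4$ matrix in place of $T$. They give six transforms. The seventh, $E_{Cs}$, is $q^6e_0$ minus their sum.

**Binary cubic forms.** This case is due to Mori [M]. I include it for completeness, by an argument close to that of [TT]. Here $q$ is any prime power prime to 3, and the pairing satisfies $\langle x,L^3\rangle=x(L)$. By the argument with triples in §4, the orbits are the factorization types $0,1^3,1^21,111,21,3$.

Let $w_j(x)$ be the number of $L\in\mathbb P^1(k)$ with $L^j\mid x$. The annihilator of the multiples of $L^j$ consists of the multiples of $(L^\perp)^{4-j}$. Hence
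$$\mathcal Fw_j=q^{4-j}w_{4-j}\qquad(0\le j\le4).$$
In the same way $\mathcal F\binom{w_1}2=q^2\gamma$, where $\gamma(y)$ counts the unordered pairs $L\neq L'$ with $y\in\operatorname{span}(L^3,L'^3)$.

The cubes of up to four distinct points of $\mathbb P^1$ are independent, by the Vandermonde determinant. So $\gamma(0)=\binom{q+1}2$, $\gamma=q$ on $1^3$, and $\gamma\le1$ elsewhere. The value $1$ occurs exactly on the orbits of the forms $u^3-cv^3$ with $c\neq0$. These orbits are $111$ and $3$ if $q\equiv1\pmod 3$, and $21$ if $q\equiv2\pmod 3$.

All six transforms now follow from $\mathcal Fe_0=1$, from $\sum e_j=1$, and from
$$\begin{gathered}e_{1^3}=w_3-w_4,\qquad e_{1^21}=w_2-w_3,\\ 3e_{111}=\tbinom{w_1}2-e_{1^21}-\tbinom{q+1}2e_0,\qquad e_{21}=w_1-w_3-2e_{1^21}-3e_{111}.\end{gathered}$$
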